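# Multi-phonon Bound States of the β-Fermi-Pasta-Ulam Lattice for All Numbers of Quanta and All Wave Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bound states of two and four phonons have been found numerically in the number conserving β-Fermi-Pasta-Ulam (FPU) lattice. We determine when the extreme level of this model is a bound state, for every number of quanta $m$, every wave vector $K$ and every anharmonicity $B\neq0$. The hard lattice ($B>0$) always has a non-degenerate, exponentially localized bound state, and so does the soft lattice ($B<0$) for $K\ne0$. At $K=0$ the soft lattice binds if and only if $|B|>\gamma_mJ$, where $J$ is the hopping amplitude. We prove that $1=\gamma_2>\gamma_3>\cdots$, that $1\le(m-1)\gamma_m\le2$, and that $m\gamma_m$ converges to the excitation threshold of the classical lattice. We then extend the existence theorem to next-nearest-neighbour and longer range interactions.

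## 1. Introduction

Nonlinear lattices such as the FPU chain support discrete breathers, which are localized and time periodic vibrations [1]. In the quantum lattice their place is taken by bands of multi-phonon bound states [2,3].

For the β-FPU chain, Ivić and Tsironis [4] kept the number conserving terms and obtained biphonons in a mean field approximation. Hu and Tang [5] studied biphonons numerically, and four-boson states were reported in [6]. Riseborough [7] treated two phonons in a ladder approximation, and Kanbur and Riseborough [8] considered three dimensions. Our starting point is the work of Kibey, Sonone, Dey and Eilbeck [9]. They diagonalized the complete number conserving Hamiltonian on finite rings for two and four quanta, with next-nearest-neighbour (NNN) forces included for two quanta. They found isolated bands with short range correlations.

The rigorous results known to us for more than two lattice particles concern pair *potentials*. Dell'Antonio, Lakaev and Khalkhuzhaev [10] proved that three bosons with an on-site interaction bind at every wave vector. Kholmatov and Muminov [11] gave sufficient conditions for $N$ particles with potentials of one sign, in terms of two-particle binding.

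These theorems do not cover the FPU interaction, which contains pair hopping and density dependent hopping. Moreover, a phonon of zero wave vector does not interact at all. The usual argument that any attraction binds in one dimension therefore fails, and we shall see that its conclusion can fail too.

Our aims are (i) to decide the binding problem for all $m$, $K$ and $B$; (ii) to prove exponential localization; (iii) to find the critical couplings and their classical limit; and (iv) to include longer range forces. We work on the infinite lattice and make no approximation beyond the number conserving one.

Section 2 describes the model. Section 3 reduces the problem to the binding of a zero wave vector phonon, which is proved in Section 4. Section 5 treats longer range forces. The results are in Section 6 and we conclude in Section 7.

## 2. The β-Fermi-Pasta-Ulam model in number conserving form

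Let $a_x$, $x\in\mathbb Z$, be boson annihilation operators and put $b_{x,r}=a_{x+r}-a_x$. For forces of finite range $R$ the Hamiltonian is

$$H=\epsilon_0+\mu\hat N+\sum_{r=1}^R\sum_x\Big[J_r\,b_{x,r}^\dagger b_{x,r}+\frac{B_r}{2}\,b_{x,r}^{\dagger2}b_{x,r}^2\Big].\tag{1}$$

On expanding the products for $R=1$ one obtains Eq. (2) of [9], with $J_1=J'$, $B_1=B$ and $\mu=\hbar\bar\omega-2J'$. The case $R=2$ gives their Eq. (14). We assume that $J_1>0$, $J_r\ge0$, $B_1\neq0$ and $B_r/B_1\ge0$.

To treat both signs together, put $\sigma=-\operatorname{sgn}B_1$ and

$$h=\sigma(H-\epsilon_0-\mu\hat N),\qquad t_r=\sigma J_r,\qquad g_r=|B_r|.$$

The bottom of the spectrum of $h$ corresponds to the bottom of that of $H$ in the soft lattice, and to the top in the hard lattice. When $R=1$ we drop the index $r$.

The block with $m$ quanta and wave vector $K\in\mathbb R/2\pi\mathbb Z$ acts on the space $\mathcal H_m(K)$ of functions on $\mathbb Z^m$ such that

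$$\psi(x_1+1,\dots,x_m+1)=e^{iK}\psi(x),\qquad \|\psi\|^2=\sum_{y\in\mathbb Z^{m-1}}|\psi(0,y)|^2<\infty .$$

Let $\nabla_i^r$ be the forward difference of step $r$ in $x_i$, and write $\nabla_i=\nabla_i^1$. The block $h_m(K)$ is the bounded operator with quadratic form

$$\langle\psi,h\psi\rangle=\sum_r\Big[t_r\sum_i\|\nabla_i^r\psi\|^2-g_r\sum_{i<l}\|\delta_{x_i,x_l}\nabla_i^r\nabla_l^r\psi\|^2\Big].\tag{2}$$

We do not impose Bose symmetry on $\mathcal H_m(K)$. The bound states will turn out to be symmetric, and we gain the freedom to use non-symmetric trial functions.

Define the lowest energy and the break-up threshold by

$$e_m(K)=\inf\operatorname{spec}h_m(K),\qquad \theta_m(K)=\min_{1\le p<m}\ \min_k\,[e_p(k)+e_{m-p}(K-k)].\tag{3}$$

In the variables $\psi(0,y)$ the operator $h_m(K)$ is a trigonometric polynomial in $K$, so both functions are continuous.

## 3. The method

### 3.1 Positivity in momentum space

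Write $\psi(x)=\int e^{ik\cdot x}\hat\psi(k)$, where the integral is over the torus $k_1+\dots+k_m=K$. All momentum integrals use normalized measure. Put $s(k)=|e^{ik}-1|$ and make the unitary change of phase

$$\phi(k)=\hat\psi(k)\prod_i\frac{e^{ik_i}-1}{s(k_i)}.\tag{4}$$

(For $m=1$, $K=0$ the factor is taken to be 1.) Multiplication by $\delta_{x_i,x_l}$ averages $\hat\psi$ over the momentum transfer between $i$ and $l$. Therefore

$$h_m(K)=\sum_i\varepsilon(k_i)-\sum_{i<l}V_{il},\qquad \varepsilon(k)=\sum_rt_r\,s(rk)^2,$$

$$(V_{12}\phi)(k)=\int dq\;s(k_1)s(k_2)\,G\,s(k_1+q)s(k_2-q)\;\phi(k_1+q,k_2-q,k_3,\dots),\tag{5}$$

where

$$G=\sum_rg_r\,U_r(k_1)U_r(k_2)U_r(k_1+q)U_r(k_2-q),\qquad U_r(k)=\frac{\sin(rk/2)}{\sin(k/2)}.$$

Throughout this section we assume

$$G_{\min}:=\min G>0.\tag{P}$$

For nearest neighbours $G=g$, so (P) always holds. It allows a Perron-Frobenius argument at fixed total momentum, a device known from polaron models [12].

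**Lemma 1.** *Let $m\ge2$.*

*(a) $e_m(K)\le\theta_m(K)$.*

*(b) The spectrum below $\theta_m(K)$ is discrete. Each of its eigenfunctions satisfies $\|e^{ad}\psi\|<\infty$ for some $a>0$, where $d(x)=\max_ix_i-\min_ix_i$.*

*(c) If $e_m(K)$ is an eigenvalue, it is simple. Its eigenfunction $\phi$ can be chosen positive almost everywhere, and it is Bose symmetric.*

*Proof.* For a set $I$ of $p$ phonons, let $h^I$ be $h$ with the interactions between $I$ and its complement removed. It is the direct integral over $k$ of $h_p(k)\otimes1+1\otimes h_{m-p}(K-k)$. By (2), each $V_{il}$ is a non-negative operator. Hence $h\le h^I$, which gives (a). Part (b) is proved in Appendix A.

For (c), choose a constant $c>m\max|\varepsilon|$. Then $A=c-h$ is a non-negative operator which preserves positivity. On non-negative functions, $A^{m-1}$ dominates $V_{12}V_{23}\cdots V_{m-1,m}$. This product has an almost everywhere positive kernel, since its $m-1$ momentum transfers parametrize the torus.

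The Perron-Frobenius theorem [13, Theorem XIII.43] says that if the norm of such an operator $A$ is an eigenvalue, then it is simple and has a strictly positive eigenfunction. Permutations commute with $h$ and with (4), and they preserve positivity. They therefore fix this eigenfunction. ∎

For $m\ge2$ we call the sector $(m,K)$ **bound** if $e_m(K)<\theta_m(K)$. By Lemma 1, $e_m$ is then a simple isolated eigenvalue near $K$, and so it is analytic there. We also call $(1,K)$ bound when $K\ne0$. We call a sector **null** if $K=0$ and $e_m(0)=0$.

Since $e_1(0)=0$, Lemma 1(a) gives

$$e_{m+1}(K)\le\theta_{m+1}(K)\le e_m(K).\tag{6}$$

In particular $\theta_m(0)\le0$, and a null sector is never bound.

### 3.2 Binding of two clusters

**Lemma 2.** *Suppose that the minimum in (3) is attained by two bound sectors $(p,k)$ and $(p',K-k)$, where $p'=m-p$. Then $(m,K)$ is bound.*

*Proof.* Let $k+\kappa$ be the total momentum of the first $p$ phonons. Use $\kappa$, $(k_2,\dots,k_p)$ and $(k_{p+2},\dots,k_m)$ as coordinates. Then $V_{1,p+1}$ changes only $\kappa$.

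For $u$ near $k$, let $\phi_p^u$ be the normalized positive eigenfunction of $h_p(u)$, regarded as a function of $k_2,\dots,k_p$. For $p=1$ it is the number 1. In these coordinates $h_p(u)$ is norm continuous in $u$, so $\phi_p^u$ is continuous in $L^2$. Consequently

$$F_p(u,u')=\big\langle s(u-k_2-\dots-k_p)\,\phi_p^u,\ s(u'-k_2-\dots-k_p)\,\phi_p^{u'}\big\rangle$$

is continuous. We have $F_p(k,k)>0$. For $p\ge2$ this is because $s>0$ almost everywhere, and for $p=1$ because $k\neq0$. The same statements hold for the second cluster.

Take $\Phi=\mathbf 1_{|\kappa|<\delta}\,\phi_p^{k+\kappa}\phi_{p'}^{K-k-\kappa}$. Keeping only $V_{1,p+1}$ among the interactions between the clusters, we find

$$\begin{aligned}\langle\Phi,(h-\theta_m)\Phi\rangle\le{}&\int_{|\kappa|<\delta}\big[e_p(k+\kappa)+e_{p'}(K-k-\kappa)-\theta_m\big]\\&-G_{\min}\iint_{|\kappa|,|\kappa'|<\delta}F_p(k+\kappa,k+\kappa')\,F_{p'}(K-k-\kappa,K-k-\kappa').\end{aligned}$$

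The first integrand is analytic and has its minimum value 0 at $\kappa=0$, so the first term is $O(\delta^3)$. The second term is at most $-c\delta^2$ with $c>0$. The sum is negative for small $\delta$. ∎

This is the weak binding mechanism that also underlies [10]. It gives nothing when one fragment is a phonon with $k=0$, because then $F_1(0,0)=0$. We isolate the missing property:

$$e_{n+1}(K)<e_n(K)\quad\text{whenever }(n,K)\text{ is bound}.\tag{S}$$

**Lemma 3.** *If (P) and (S) hold, every sector is either bound or null.*

*Proof.* This is true for $m=1$. Assume it for fewer than $m$ quanta, and consider two sectors which attain the minimum in (3).

- If both are bound, Lemma 2 applies.
- If both are null, then $K=0$ and $\theta_m(0)=0$. The sector $(m,0)$ is bound if $e_m(0)<0$, and null otherwise.
- If exactly one is null, the other is a bound sector $(p,K)$, and $\theta_m(K)=e_p(K)$. By (6) and (S), $e_m(K)\le e_{p+1}(K)<\theta_m(K)$. ∎

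## 4. Binding of a zero wave vector phonon

We now prove (S) for nearest neighbours. The trial state replaces one phonon by a pair, and lets the right or the left member of the pair play the part of the original phonon. The use of ordering is in the spirit of Girardeau's Bose-Fermi mapping [14].

**Lemma 4.** *Let $R=1$ and $n\ge1$. For every normalized $\psi\in\mathcal H_n(K)$,*

$$e_{n+1}(K)\le\langle\psi,h\psi\rangle-c\,g^2\|\nabla_1\psi\|^4,\tag{7}$$

*where $c>0$ depends only on $n$ and on an upper bound for $|t|+g$.*

*Proof.* Put $E=\langle\psi,h\psi\rangle$ and $\psi_x=\psi(x,\cdot)\in\ell^2(\mathbb Z^{n-1})$. Each $\psi_x$ has norm 1, and $u=\psi_1-\psi_0$ has norm $\|\nabla_1\psi\|$.

Let $h'$ be the Hamiltonian of phonons $2,\dots,n$. On their space define

$$M=t-g\sum_{l=2}^n\big(|\delta_1-\delta_0\rangle\langle\delta_1-\delta_0|\big)_l,\qquad M[v]=\langle v,Mv\rangle .$$

Fixing $x_1=0$ in (2) gives

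$$\langle\psi_0,(h'-E)\psi_0\rangle=-M[u].\tag{8}$$

For $0<\rho<1$ define two elements of $\mathcal H_{n+1}(K)$:

$$\Psi_+(x_0,x_1,y)=\rho^{|x_0-x_1|}\,\psi(\max(x_0,x_1),y),\qquad\Psi_-(x_0,x_1,y)=\rho^{|x_0-x_1|}\,\psi(\min(x_0,x_1),y).$$

Both have squared norm $Z=(1+\rho^2)/(1-\rho^2)$. There are three contributions to $\langle\Psi_+,(h-E)\Psi_+\rangle$.

First, by (8), the term $h'-E$ contributes $-ZM[u]$.

Second, the kinetic energy of phonon 0 and its interaction with phonons $2,\dots,n$ contribute $\sum_{x_1}M[\Psi_+(1,x_1)-\Psi_+(0,x_1)]$. For $\nu=0,1,2,\dots$ the argument of $M$ is

$$\rho^\nu(\rho\psi_1-\psi_0)\quad\text{if }x_1=-\nu,\qquad \rho^\nu(1-\rho)\psi_{\nu+1}\quad\text{if }x_1=\nu+1 .$$

Phonon 1 contributes the same amount. Together they give

$$\frac{2}{1-\rho^2}M[\rho\psi_1-\psi_0]+O(1-\rho).$$

Third, the interaction between phonons 0 and 1 contributes

$$-g\|(1-2\rho)\psi_1+\psi_0\|^2=-g\|u\|^2+O(1-\rho).$$

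We now use the identities

$$M[\rho\psi_1-\psi_0]=\rho M[u]+(1-\rho)\big(M[\psi_0]-\rho M[\psi_1]\big),\qquad Z-\frac{2\rho}{1-\rho^2}=\frac{1-\rho}{1+\rho}.$$

The terms which diverge as $\rho\to1$ cancel. The calculation for $\Psi_-$ is the same with $\psi_0$ and $\psi_1$ exchanged. Hence

$$\langle\Psi_\pm,(h-E)\Psi_\pm\rangle=\pm\big(M[\psi_0]-M[\psi_1]\big)-g\|u\|^2+O(1-\rho).$$

The error is at most $C(1-\rho)$, where $C$ depends only on $n$ and on the bound for $|t|+g$. We may take $C\ge4g$.

Suppose $u\ne0$ and choose $1-\rho=g\|u\|^2/(2C)$, which is at most $1/2$. For one of the two signs the right side is then at most $-g\|u\|^2/2$. Dividing by $Z\le2/(1-\rho)$ gives (7) with $c=1/(8C)$. If $u=0$, (7) follows from (6). ∎

A normalized $\psi$ has $\nabla_1\psi=0$ only when $n=1$ and $K=0$. Applying (7) to the eigenfunction of a bound sector therefore proves (S), for either sign of $t$ and for every $g>0$.

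## 5. The lattice with next-nearest-neighbour and longer range interactions

For $R=2$ we have $U_2(k_1)U_2(k_2)=2(c+z)$, with $c=\cos\frac{k_1+k_2}2$ and $z=\cos\frac{k_1-k_2}2$. A collision conserves $c$ and changes $z$ to some $z'\in[-1,1]$. Hence

$$G=g_1+4g_2(c+z)(c+z')\ge g_1-4g_2 ,$$

and (P) holds when $|B_2|<|B_1|/4$. For general $R$, the bound $|U_r|\le r$ shows that $\sum_{r\ge2}r^4|B_r|<|B_1|$ is sufficient.

The cancellation in Lemma 4 is special to nearest neighbours. For longer range we use a different trial state.

**Lemma 5.** *Assume (P), $t_1<g_1$, and $t_r\le g_r$ for $r\ge2$. Then (S) holds and $e_2(0)<0$.*

*Proof.* For normalized $\psi\in\mathcal H_n(K)$ put $\Psi(x_0,x_1,y)=\delta_{x_0,x_1}\psi(x_1,y)$, which has norm 1. Define $M_r$ like $M$, using $t_r$, $g_r$ and $\delta_r-\delta_0$. Then $M_r\le t_r$. Put $w_r=\psi_r+\psi_0$.

In passing from $\psi$ to $\Psi$, the term $M_r[\psi_r-\psi_0]$ of the energy is replaced by

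$$2M_r[\psi_0]+2M_r[\psi_r]=M_r[\psi_r-\psi_0]+M_r[w_r].$$

The interaction within the new pair adds $-g_r\|w_r\|^2$. Thus

$$\langle\Psi,h\Psi\rangle\le\langle\psi,h\psi\rangle-\sum_r(g_r-t_r)\|w_r\|^2 .$$

The vector $w_1$ vanishes only if $(1+e^{ik_1})\hat\psi=0$, that is, only if $n=1$ and $K=\pi$. Apart from this case, both assertions follow.

In the remaining case, $e_2(\pi)=e_1(\pi)$ would make $\Psi$ a ground state of $h_2(\pi)$. But $\hat\Psi$ is constant, so its transform (4) is proportional to $\operatorname{sgn}\sin k_1$. This contradicts Lemma 1(c). ∎

## 6. Results and discussion

### 6.1 Sectors with any number of quanta

For $R=1$ write $h=tT-gW$, where $T$ and $W$ are given by the two sums in (2). Define

$$\frac1{\gamma_m}=\sup_{0\ne\psi\in\mathcal H_m(0)}\frac{\langle\psi,W\psi\rangle}{\langle\psi,T\psi\rangle}.$$

**Theorem 1.** *Let $R=1$, $J>0$ and $m\ge2$.*

*(a) If $B>0$, there is an $m$-phonon bound state above the continuum at every $K$.*

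*(b) If $B<0$, there is an $m$-phonon bound state below the continuum at every $K\neq0$.*

*(c) If $B<0$ and $K=0$, there is a state below the continuum if and only if $|B|>\gamma_mJ$.*

*Whenever binding occurs, the extreme level is a simple isolated eigenvalue, analytic in $K$. Its wave function is Bose symmetric and decays exponentially in the diameter of the cluster.*

*Proof.* Both (P) and (S) hold, so by Lemma 3 we need only identify the null sectors. There are none with $K\neq0$.

If $B>0$, then $t=-J$ and $e_m(0)\le e_2(0)\le2\varepsilon(\pi)=-8J$. No sector with $m\ge2$ is null.

If $B<0$, then $t=J$, and $e_m(0)<0$ exactly when $g>\gamma_mJ$. Otherwise $h_m(0)\ge0$. In that case symmetric functions concentrated near $k_1=\dots=k_m=0$ show that the continuum starts at 0.

The remaining statements follow from Lemma 1. ∎

The spatial correlation function of [9] is determined by the one-phonon density matrix $C(r)=m\sum_y\overline{\psi(0,y)}\psi(r,y)$. Since $d(0,y)+d(r,y)\ge|r|$, the Cauchy-Schwarz inequality gives

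$$|C(r)|\le m\|e^{ad}\psi\|^2e^{-a|r|}.$$

Every one of these states therefore has a finite correlation length.

### 6.2 Critical couplings and the classical limit

Define

$$\Lambda=\sup_{0\neq f\in\ell^2(\mathbb Z)}\frac{\sum_x|\nabla f(x)|^4}{\|f\|^2\|\nabla f\|^2}.$$

The choice $f=\delta_0-\delta_1$ gives $\Lambda\ge3/2$, and the bound $|\nabla f(x)|^2\le2\|f\|^2$ gives $\Lambda\le2$.

The classical counterpart of $h$ for the soft lattice is $J\|\nabla f\|^2-\frac12|B|\sum_x|\nabla f|^4$. It takes negative values at $\|f\|^2=m$ exactly when $m|B|/J>2/\Lambda$. This is an excitation threshold of the kind studied by Weinstein [15].

**Theorem 2.** *The critical couplings satisfy*

$$1=\gamma_2>\gamma_3>\gamma_4>\cdots,\qquad\frac1{m-1}\le\gamma_m\le\frac2{m-1},\qquad\lim_{m\to\infty}m\gamma_m=\frac2\Lambda .$$

*Proof.* Since $\|\delta_1-\delta_0\|^2=2$, we have $\|\delta_{x_i,x_l}\nabla_i\nabla_l\psi\|^2\le2\|\nabla_i\psi\|^2$. Averaging this with the same bound for $l$ and summing over pairs gives $W\le(m-1)T$.

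Now let $\psi$ equal 1 when all coordinates coincide, and 0 otherwise. Then $\langle T\rangle=2m$. Also $\langle W\rangle=4$ for $m=2$, and $\langle W\rangle=m(m-1)$ for $m\ge3$. This proves the two bounds and $\gamma_2=1$.

To prove strict monotonicity, let $\gamma_mJ<g\le2\gamma_mJ$. By Theorem 1 there is a normalized symmetric eigenfunction at $K=0$ with energy $E<0$. Write $s_i=s(k_i)$, and let $\Pi_{il}$ be the average over the momentum transfer. By (5),

$$\phi=g\sum_{i<l}\frac{s_is_l}{J\sum_\nu s_\nu^2-E}\;\Pi_{il}\,s_is_l\,\phi .$$

The fraction is at most $1/(2J)$, and $\|s_is_l\phi\|\le2\|\nabla_1\psi\|$. Hence

$$g\|\nabla_1\psi\|\ge J\Big/\binom m2 .$$

Lemma 4 now gives $e_{m+1}(0)\le-c'$, with $c'>0$ independent of $g$ in this interval. By continuity in $g$, we still have $e_{m+1}(0)<0$ at $g=\gamma_mJ$. Thus $\gamma_{m+1}<\gamma_m$.

The limit is proved in Appendix B. ∎

For every $m\ge3$ there is therefore a non-empty window $\gamma_m<|B|/J\le\gamma_{m-1}$ in which $m$ phonons bind below the continuum at the zone centre, although no smaller number does.

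### 6.3 Two and four quanta sectors

For $m=2$ and $R=1$ the interaction (5) has rank one. With $c=\cos(K/2)$, the eigenvalue equation outside the continuum is

$$1=4g\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{(\cos q-c)^2}{4t(1-c\cos q)-E}.$$

There is at most one isolated band. This explains why the second, off-site band of the mean field theory did not separate from the continuum in [5,9].

The hard and soft spectra of the complete Hamiltonian are not mirror images at fixed $J$. For $|B|\le J$, the hard biphonon is isolated at $K=0$ while the soft one merges with the continuum there.

For four quanta in the soft lattice, $|B|>2J/3$ guarantees a bound state throughout the zone. The four-quanta computation in [9] used $|B|=20J$.

### 6.4 Next-nearest-neighbour interaction

**Theorem 3.** *Let $R$ be finite and assume (P). For $R=2$ it suffices that $|B_2|<|B_1|/4$. Suppose that either*

*(a) the lattice is hard, or*

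*(b) the lattice is soft, with $|B_1|>J_1$ and $|B_r|\ge J_r$ for $r\ge2$.*

*Then for every $m\ge2$ and every $K$ there is a bound state with the properties listed in Theorem 1.*

*Proof.* Lemma 5 applies in both cases, since $t_r\le0$ in the hard lattice. It gives (S) and $e_m(0)\le e_2(0)<0$. By Lemma 3, every sector with $m\ge2$ is bound. ∎

In the hard lattice the anharmonicity may be arbitrarily weak, and the harmonic couplings $J_r\ge0$ are unrestricted.

For two quanta, increasing $|B_2|$ is a negative rank one perturbation of $h$. It lowers the eigenvalue and leaves the continuum fixed. Starting from $B_2=-1$, we therefore also obtain a biphonon at every $K$ for the NNN parameters of [9], namely $B_1=-5$, $B_2=-2.5$, $J_1=1$ and $J_2=0.5$.

## 7. Conclusion

In the nearest-neighbour number conserving β-FPU lattice, the extreme $m$-phonon level is an exponentially localized bound state in all cases but one. The exception is the zone centre of the soft lattice with $|B|\le\gamma_mJ$. These critical couplings decrease strictly with $m$, and $m\gamma_m$ tends to the classical threshold.

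For longer range forces our conditions are sufficient, and we do not claim that they are necessary. We have not addressed excited bound bands, or the effect of the number non-conserving terms.

## Appendix A: Proof of Lemma 1(b)

We adapt the standard localization proof of the Hunziker-van Winter-Zhislin theorem [16].

For a non-empty proper subset $I$ of the phonons, put $d_I=\min_{i\in I,\,l\notin I}|x_i-x_l|$. For $L>R$ define

$$f_I=\min\{1,(d_I/L-1)_+\},\qquad f_0=\min\{1,(2m+1-d/L)_+\}.$$

If $d\ge2mL$, then some $d_I\ge2L$. So at each point at least one of these functions equals 1.

The functions $\chi_\alpha=f_\alpha/(\sum_\beta f_\beta^2)^{1/2}$ are translation invariant and have Lipschitz constants $O(1/L)$. Since $h$ has finite range and bounded matrix elements,

$$h=\sum_\alpha\chi_\alpha h\chi_\alpha+O(1/L)$$

in operator norm. Also $\chi_Ih\chi_I=\chi_Ih^I\chi_I\ge\theta_m\chi_I^2$. Therefore

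$$h\ge\theta_m-C/L-C\chi_0^2 .$$

The operator $\chi_0$ has finite rank on $\mathcal H_m(K)$. Letting $L\to\infty$ shows that there is no essential spectrum below $\theta_m$.

Now let $h\psi=E\psi$ with $E<\theta_m$. Fix $L$ so that $h-E\ge\eta-C\chi_0^2$ for some $\eta>0$. Put $F=a\min(d,D)$ with $0<a\le1$. Then $\|e^Fhe^{-F}-h\|\le C'a$ uniformly in $D$. Since $(e^Fhe^{-F}-E)e^F\psi=0$, we obtain

$$(\eta-C'a)\|e^F\psi\|^2\le C\|\chi_0e^F\psi\|^2 .$$

The right side is bounded uniformly in $D$. Choose $a<\eta/C'$ and let $D\to\infty$. ∎

## Appendix B: The limit of $m\gamma_m$

*Upper bound.* Let $f$ be normalized and finitely supported, and let $\psi\in\mathcal H_m(0)$ be the sum of all translates of $f^{\otimes m}$. Only finitely many relative translations contribute to the expectations. For each non-zero translation, the overlap of $f$ with its translate has modulus less than 1. Up to errors exponentially small in $m$,

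$$\langle T\rangle=m\|\nabla f\|^2,\qquad\langle W\rangle=\binom m2\sum_x|\nabla f|^4 .$$

Optimizing over $f$ gives $\limsup m\gamma_m\le2/\Lambda$.

*Lower bound.* We shall prove that

$$W\le(\Lambda/2+o(1))\,mT\tag{9}$$

on the symmetric subspace of $\ell^2(\mathbb Z^m)$. By continuity in $K$, (9) then holds for symmetric functions in every block. Since the negative energy ground state at $K=0$ is symmetric, this gives $\liminf m\gamma_m\ge2/\Lambda$.

*Step 1: removal of long waves.* For an integer $\ell\ge1$, let $P$ be the Fourier multiplier $P(k)=1-\cos^{2\ell}(k/2)$. Then $0\le P\le\min(1,\ell s^2/4)$, and $(Pf)(x)$ is a finite linear combination of differences of $f$.

Write $P_i=P(k_i)$ and $W=\sum_{i<l}W_{il}$, and put $W^P=\sum_{i<l}P_iP_lW_{il}P_iP_l$. We have

$$\frac{s_1^2s_2^2}{s_1^2+s_2^2}\le2,\qquad(1-P_1P_2)^2\le(1-P_1)+(1-P_2).$$

The Cauchy-Schwarz inequality in the momentum transfer therefore gives

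$$\|\Pi_{12}\,s_1s_2(1-P_1P_2)\phi\|^2\le\eta_\ell\,\langle\phi,(s_1^2+s_2^2)\phi\rangle,\qquad\eta_\ell=4\int(1-P).$$

Here $\eta_\ell\to0$ as $\ell\to\infty$. Summing over pairs and using the triangle inequality,

$$\langle W\rangle^{1/2}\le\langle W^P\rangle^{1/2}+\big(\eta_\ell\,m\langle T\rangle\big)^{1/2}.\tag{10}$$

*Step 2: a local classical inequality.* Let $f_z$ equal $Pf$ on $\{z,\dots,z+L\}$ and zero elsewhere, and put $D_z(f)=\|\nabla f_z\|^2$. Then

$$\sum_zD_z(f)=L\|\nabla Pf\|^2+2\|Pf\|^2\le(L+\ell/2)\|\nabla f\|^2 .\tag{11}$$

Let $Q_z$ be the orthogonal projection onto the span of $P\delta_z,\dots,P\delta_{z+L}$. The function $f_z$ depends only on $Q_zf$, so $\|f_z\|\le\|Q_zf\|$. The definition of $\Lambda$ gives

$$\sum_{x=z}^{z+L-1}|\nabla Pf(x)|^4-\Lambda\|Q_zf\|^2D_z(f)\le0 .\tag{12}$$

*Step 3: quantization.* We compare normal and anti-normal ordering, as in the finite dimensional quantum de Finetti theorem [17].

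The left side of (12) is a quartic polynomial in the finitely many modes in the range of $Q_z$. Its anti-normally ordered quantization is non-positive, being the integral of (12) against coherent state projections. The normally ordered quantization differs from it by a number conserving quadratic operator and a constant.

Let $N_z$ count the quanta in these modes. The normally ordered operator commutes with $N_z$ and vanishes when $N_z=0$. It is therefore at most $CN_z$, where $C$ depends only on $L$ and $\ell$.

The normally ordered form of $\|Q_zf\|^2D_z(f)$ is $(N_z-1)\hat D_z\le m\hat D_z$, where $\hat D_z$ is the second quantization of $D_z$. The range of $Q_z$ lies in the span of a fixed number of vectors $\delta_{x+1}-\delta_x$ with $x$ near $z$. Hence $\sum_zN_z\le C'T$.

Summing over $z$ and using (11), we obtain

$$2L\,W^P\le\big[\Lambda m(L+\ell/2)+CC'\big]\,T .$$

Insert this in (10), and let first $m$, then $L$, and finally $\ell$ tend to infinity. This proves (9). ∎

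## References

[1] S. Flach, C. R. Willis, Phys. Rep. 295 (1998) 181.

[2] A. C. Scott, J. C. Eilbeck, H. Gilhøj, Physica D 78 (1994) 194.

[3] W. Z. Wang, J. T. Gammel, A. R. Bishop, M. I. Salkola, Phys. Rev. Lett. 76 (1996) 3598.

[4] Z. Ivić, G. P. Tsironis, Physica D 216 (2006) 200.

[5] X.-G. Hu, Y. Tang, Chin. Phys. B 17 (2008) 4268.

[6] X.-G. Hu et al., Pramana 81 (2013) 839.

[7] P. S. Riseborough, Phys. Rev. E 85 (2012) 011129.

[8] D. Kanbur, P. S. Riseborough, Phys. Rev. B 90 (2014) 134301.

[9] A. Kibey, R. Sonone, B. Dey, J. C. Eilbeck, *Quantization of β-Fermi-Pasta-Ulam lattice with nearest and next-nearest neighbour interactions*, arXiv:1408.0212.

[10] G. Dell'Antonio, S. N. Lakaev, A. M. Khalkhuzhaev, *Existence of an isolated band in a system of three particles in an optical lattice*, arXiv:1512.01983.

[11] Sh. Yu. Kholmatov, Z. I. Muminov, *Existence of bound states of N-body problem in an optical lattice*, arXiv:1408.4280.

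[12] L. Gross, J. Funct. Anal. 10 (1972) 52; J. Fröhlich, Fortschr. Phys. 22 (1974) 159.

[13] M. Reed, B. Simon, *Methods of Modern Mathematical Physics IV*, Academic Press, 1978.

[14] M. Girardeau, J. Math. Phys. 1 (1960) 516.

[15] M. I. Weinstein, Nonlinearity 12 (1999) 673.

[16] H. L. Cycon, R. G. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987, Ch. 3.

[17] M. Lewin, P. T. Nam, N. Rougerie, Appl. Math. Res. Express 2015 (2015) 48.
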